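\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\w}{\omega}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\En}{\mathcal E}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Obstructions to self-averaging]{Obstructions to self-averaging for two-dimensional random walk in a random environment}
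\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a nearest-neighbor random walk in an i.i.d., uniformly elliptic environment on $\Z^d$. When $d=1$ the quenched law can stay random in the limit, while for $d\ge3$ the environment is expected to average out. The plane has long been predicted to be the critical case. We prove two results to this effect, with no assumption of symmetry or of small disorder. First, when $d=2$, an invariant density for the environment seen from the walk and harmonic coordinates of finite energy exist together only if the environment is balanced. For any other law, an invariant density with integrable reciprocal forces the walk to be strictly superdiffusive. Second, for every smooth single-site law in the plane, the mean square gradient of the quenched centering diverges with the size of the box. The second result rests on the fact that Doob transforms preserve a volume on the space of environments. In every dimension this fact bounds the Green function on average, and it shows that the walk is transient whenever the same mean square gradient stays bounded.
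\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\U=\{\pm e_1,\dots,\pm e_d\}$, and let $\mathcal S$ be the simplex of probability vectors indexed by $\U$. An \emph{environment} is a point $\w=(\w_x)_{x\in\Z^d}$ of $\Omega=\mathcal S^{\Z^d}$, sampled from a law $P$. The random walk in a random environment (RWRE) started at $x$ is the Markov chain whose \emph{quenched} law $P^x_\w$ is determined by $X_0=x$ and
\[
 P^x_\w(X_{n+1}=y+e\mid X_n=y)=\w_y(e),\qquad y\in\Z^d,\ e\in\U .
\]
The \emph{averaged} law of the walk started at the origin is $\P=\int P^0_\w\,P(d\w)$. We write $E_P$, $E^x_\w$ and $\E$ for the corresponding expectations, and $\theta_x$ for the shift $(\theta_x\w)_y=\w_{x+y}$. Two assumptions are in force throughout.

\begin{asm}\label{iid}
The vectors $\w_x$, $x\in\Z^d$, are independent with a common law $\mu$.
\end{asm}
\begin{asm}\label{ell}
There is an $\eta>0$ such that $\w_0(e)\ge\eta$ for all $e\in\U$, $P$-a.s.
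\end{asm}

A basic question is how much of the randomness of $\w$ survives in the quenched law on large scales. In one dimension a great deal can survive. A recurrent walk localizes at a position chosen by the environment \cite{sinai}. A transient walk with stable averaged fluctuations of index $\kappa<2$ \cite{kks} has no quenched limit law \cite{pz,pet}. Peterson and Samorodnitsky \cite{ps} showed that the quenched laws of its hitting times converge in distribution to a limit which is itself a random measure; see also \cite{dg,estz}.

In the opposite direction, the classical proof that an environment averages out \cite{kozlov,kv} uses two objects. The first is an \emph{invariant density}. This is a function $\pi\ge0$ on $\Omega$ with $E_P\pi=1$ such that $Q=\pi P$ is stationary for the Markov chain $\bar\w_n=\theta_{X_n}\w$. The second is a system of \emph{harmonic coordinates}. This is a measurable map $\Phi:\Z^d\times\Omega\to\R^d$, integrable in $\w$, such that $P$-a.s.
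\be\label{harm}
 \Phi(x+y,\w)=\Phi(x,\w)+\Phi(y,\theta_x\w),\qquad E_P\Phi(x,\cdot)=x,\qquad \sum_{e\in\U}\w_0(e)\Phi(e,\w)=0 .
\ee
We say that $\Phi$ has \emph{finite energy} if $E_Q|\Phi(e,\cdot)|^2<\infty$ for all $e\in\U$. In that case $\Phi(X_n,\w)$ is a square integrable martingale with stationary increments under $Q$, and the central limit theorem applies to it. The environment is called \emph{balanced} if $\sum_e\w_0(e)e=0$ a.s., and then $\Phi(x,\w)=x$ will do. Invariant densities are known to exist in the following two cases.

\begin{thm}[Lawler \cite{lawler}; Berger, Cohen and Rosenthal \cite{bcr}; Peretz \cite{peretz}]\label{known}
Suppose that Assumptions \ref{iid} and \ref{ell} hold.
\begin{enumerate}
\item If the environment is balanced, then there is an invariant density.
\item If $d\ge2$ and Sznitman's ballisticity condition $(T)$ holds, then there is an invariant density $\pi$, and $P$-a.s.
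\[
 \lim_{n\to\infty}\sum_{x\in\Z^d}\bigl|P^0_\w(X_n=x)-\P(X_n=x)\,\pi(\theta_x\w)\bigr|=0 .
\]
\end{enumerate}
\end{thm}

It was shown recently that for $d\ge2$ every directionally transient walk is ballistic \cite{oai} and satisfies $(T)$ \cite{locgeo}. What remains are the walks which are neither balanced nor directionally transient, and much less is known about them. For $d\ge3$ and weak isotropic disorder, diffusive behavior and transience have been proved by renormalization \cite{bk,sz,bz}. The questions of transience for $d\ge3$ and recurrence for $d=2$ go back to Kalikow \cite{kalikow} and are open in general. Perturbative calculations \cite{dl,fisher} single out $d=2$ as the critical dimension for the effect of the disorder.

At strong disorder the main rigorous results concern Dirichlet environments, which have an exact time reversal symmetry. For these Sabot proved transience when $d\ge3$ and determined when an invariant density exists \cite{sabot1,sabot2}. Perrel and Sabot \cite{perrel} showed that a planar Dirichlet walk has no invariant density if it is recurrent. Our first main result is a statement of this kind for every single-site law.

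\begin{thm}\label{main}
Let $d=2$, let Assumptions \ref{iid} and \ref{ell} hold, and suppose that the environment is not balanced. Suppose that there is an invariant density $\pi$, and that either $E_P[1/\pi]<\infty$ or harmonic coordinates exist. Then
\be\label{super}
 \frac1{\sqrt n}\max_{k\le n}|X_k|\longrightarrow\infty\qquad\text{in $\P$-probability.}
\ee
\end{thm}

To state a consequence, let $\rho_n(\w)=\sum_xP^x_\w(X_n=0)$. If one walker is started at every site, then $\rho_n$ is the quenched mean number of walkers at the origin at time $n$.

\begin{cor}\label{maincor}
Let $d=2$, and let Assumptions \ref{iid} and \ref{ell} hold.
\begin{enumerate}
\item An invariant density and harmonic coordinates of finite energy exist together if and only if the environment is balanced.
\item Suppose that the environment is not balanced and that \eqref{super} fails, as it does if the averaged invariance principle holds on the scale $\sqrt n$. Then either $(\rho_n)$ is not uniformly integrable, or $\sup_nE_P[1/\rho_n]=\infty$.
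\end{enumerate}
\end{cor}

Thus the classical martingale method with finite energy applies to no planar i.i.d.\ environment besides the balanced ones. Moreover, in any other planar environment, diffusive walkers started from a flat configuration develop dense or empty regions in the sense of part (2).

\begin{rem}\label{short}
We expect that a planar walk has an invariant density only if it is balanced or ballistic. We do not prove this. Theorem \ref{main} leaves two possibilities open for a non-balanced walk with zero speed and an invariant density. The walk might be superdiffusive, or $1/\pi$ might fail to be integrable while harmonic coordinates do not exist.
\end{rem}

Our remaining results do not presuppose the existence of $\pi$ or $\Phi$. They require a smooth single-site law instead.

\begin{asm}\label{smooth}
The law $\mu$ has a $C^2$ density with compact support in the interior of $\mathcal S$.
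\end{asm}

For a function $g$ on $\Z^d$, with values in $\R$ or $\R^d$, let
\[
 \nabla_eg(x)=g(x+e)-g(x),\qquad \Gamma g(x)=\sum_{e\in\U}\w_x(e)|\nabla_eg(x)|^2 .
\]
For a finite set $\La\subset\Z^d$ let $\tau_\La=\inf\{n\ge0:X_n\notin\La\}$. Let $G_\La(x,y)$ be the quenched mean number of visits to $y$ before time $\tau_\La$, starting from $x$.

\begin{thm}\label{ward}
Let $d\ge1$, and let Assumptions \ref{iid} -- \ref{smooth} hold. There is a constant $C_0$, depending only on $\mu$, with the following property. Let $\La\subset\Z^d$ be finite, let $f:\Z^d\to\R$ be deterministic, and set
\[
 u(x)=E^x_\w f(X_{\tau_\La}),\qquad \mathcal D=\sum_{x\in\La}E_P[\Gamma u(x)] .
\]
Then
\be\label{ward1}
 \sum_{x\in\La}E_P\bigl[G_\La(x,x)\,\Gamma u(x)\bigr]\le C_0\,\mathcal D ,
\ee
and for every $y\in\La$,
\be\label{ward2}
 \Bigl(E_P\bigl[\Var^y_\w f(X_{\tau_\La})\bigr]\Bigr)^2\le C_0\,\mathcal D\,\Var_P\bigl(u(y)\bigr) .
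\ee
\end{thm}

Inequality \eqref{ward1} says that harmonic functions vary mostly at sites where the Green function is bounded, however large $\La$ may be. It is false for the simple random walk when $d\le2$, so it is an effect of the disorder. Inequality \eqref{ward2} says that a quenched mean can concentrate only if its energy is large.

We apply these inequalities to the quenched centering of the exit position from a box. For an integer $R\ge1$ let $\La_R=(-R,R)^d\cap\Z^d$ and $\tau_R=\tau_{\La_R}$, and define
\[
 U_R(x)=E^x_\w[X_{\tau_R}],\qquad \En_R=\frac1{|\La_R|}\sum_{x\in\La_R}E_P[\Gamma U_R(x)] .
\]
In a balanced environment $U_R(x)=x$ and $\En_R=1$. A bound on $\En_R$ is the estimate from which one would construct harmonic coordinates. In the plane it never holds for a smooth law.

\begin{thm}\label{planar}
Let $d=2$, and let Assumptions \ref{iid} -- \ref{smooth} hold. Then $\En_R\to\infty$ as $R\to\infty$. Moreover, there is a $c>0$ such that for all large $R$,
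\[
 \max_{r\le R}\En_r\ge c\Bigl(\frac{\log R}{\log\log R}\Bigr)^{2/5} .
\]
\end{thm}

In higher dimensions the same estimate would settle the question of transience.

\begin{thm}\label{trans}
Let $d\ge1$, and let Assumptions \ref{iid} -- \ref{smooth} hold.
\begin{enumerate}
\item We have $\P(X_n\ne0\text{ for all }n\ge1)\ge\eta\big/\bigl(4C_0\liminf_{R}\En_R\bigr)$. In particular, if $\liminf_R\En_R<\infty$, then the walk is $\P$-a.s.\ transient.
\item If the walk is recurrent, then $\En_R\to\infty$ and the gradient of $U_R$ is intermittent. That is, for every $\e>0$,
\[
 \lim_{R\to\infty}\frac1{|\La_R|}\sum_{x\in\La_R}P\bigl(\Gamma U_R(x)\ge\e\,\En_R\bigr)=0 .
\]
\end{enumerate}
\end{thm}

\begin{rem}
Theorem \ref{trans} is aimed at walks with no drift. We do not prove that $\En_R$ is bounded for such walks when $d\ge3$, so Kalikow's question is reduced to an energy estimate but not answered. Note also that $\En_R$ includes the sites near the boundary of the box, and Theorem \ref{planar} does not say where in the box the energy lies.
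\end{rem}

The paper is organized as follows. Section \ref{bg} collects notation and elementary facts. In Section \ref{method} we give a lower bound on the fluctuations of a function of the environment, and we use it to show that $\pi$ and $\Phi$ cannot coexist for a diffusive, non-balanced planar walk. In Section \ref{construct} we construct $\Phi$ from $\pi$ and finish the proofs of Theorem \ref{main} and Corollary \ref{maincor}. Theorem \ref{ward} is proved in Section \ref{doob}, and Theorems \ref{planar} and \ref{trans} are deduced from it in Sections \ref{growth} and \ref{transience}. The letters $c$ and $C$ denote positive constants which do not depend on $R$ and whose values may vary.

\begin{rem}
Several of the ideas below have close relatives. Comparing a bulk fluctuation with a boundary term is the Imry--Ma argument, in the form given to it by Aizenman and Wehr \cite{aw}. Resampling one site is the device behind Kalikow's auxiliary walk \cite{kalikow}. The planar proof of sublinearity is that of Berger and Biskup \cite{bb}. The invariance of volume under Doob transforms was suggested by the change of variables in Sabot's time reversal lemma \cite{sabot1}. Intermittency of harmonic coordinates at the critical dimension was shown by Otto and Wagner \cite{ow} for a Gaussian divergence-free drift, a model in which the invariant density is constant.
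\end{rem}

\section{Background}\label{bg}

We often suppress $\w$ from the notation. Let $Lg(x)=\sum_e\w_x(e)\nabla_eg(x)$, and call $g$ harmonic on a set if $Lg=0$ there. For real $g$,
\be\label{basic}
 L(g^2)=2gLg+\Gamma g\qquad\text{and}\qquad|\nabla_eg|^2\le\eta^{-1}\Gamma g .
\ee

If $\pi$ is an invariant density, we write $\pi(x)=\pi(\theta_x\w)$. Stationarity of $Q$ means that
\be\label{inv}
 \sum_x\pi(x)Lg(x)=0\qquad\text{for all finitely supported }g .
\ee
By a theorem of Kozlov \cite{kozlov} (see also \cite[Lecture 1]{bs}), $\pi>0$ a.s.\ and the chain $(\bar\w_n)$ is ergodic under $Q$. Hence for every bounded measurable $b:\Omega\to\R$,
\be\label{erg}
 \frac1n\sum_{k<n}b(\bar\w_k)\longrightarrow E_Qb,\qquad\P\text{-a.s.}
\ee

Fix a finite set $\La$ and a killing rate $\la\in[0,1)$. Write $\tau=\tau_\La$ and
\[
 G(y,z)=E^y_\w\sum_{k<\tau}(1-\la)^k\mathbf 1_{\{X_k=z\}} .
\]
Then $G=G_\La$ when $\la=0$, and $\la\sum_zG(y,z)\le1$. The Markov property gives, for any $g$,
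\be\label{dynkin}
 \sum_{z\in\La}G(y,z)\bigl(\la g-(1-\la)Lg\bigr)(z)=g(y)-E^y_\w\bigl[(1-\la)^\tau g(X_\tau)\bigr] .
\ee
For a function $f$ on $\Z^d$, let $u$ be the unique solution of
\be\label{dirichlet}
 \la u-(1-\la)Lu=\la f\ \text{ on }\La,\qquad u=f\ \text{ off }\La .
\ee
It is the quenched mean of $f$ at the point where the walk is killed or leaves $\La$. For $a\in\mathcal S$, let $\w^{z,a}$ be the environment obtained from $\w$ by replacing $\w_z$ with $a$.

\begin{lem}\label{onesite}
Let $f$ be deterministic, let $z\in\La$, and suppose that $a$ and all $\w_x$ have positive entries. Let $u'$ and $G'$ correspond to $\w^{z,a}$. Then for all $y$,
\be\label{rankone}
 u'(y)-u(y)=(1-\la)\,G'(y,z)\sum_e\bigl(a(e)-\w_z(e)\bigr)\nabla_eu(z) .
\ee
If the entries of $a$ and $\w_z$ are at least $\eta$, then
\be\label{compare}
 \eta\,G(y,z)\le G'(y,z)\le\eta^{-1}G(y,z) ,
\ee
and if also $\la=0$, then
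\be\label{neighbor}
 0\le G(z,z)-G(z+e,z)\le\eta^{-1},\qquad e\in\U .
\ee
\end{lem}

\begin{proof}
Formula \eqref{rankone} is \eqref{dynkin} in the environment $\w^{z,a}$, applied to $g=u'-u$. Next, let $T_z=\inf\{n\ge0:X_n=z\}$ and $h(y)=E^y_\w[(1-\la)^{T_z};\,T_z<\tau]$. This function does not depend on $\w_z$, and
\[
 G(y,z)=\frac{h(y)}{\sum_e\w_z(e)q_e},\qquad\text{where }q_e=1-(1-\la)h(z+e)\ge0 .
\]
Since $\eta\,\w_z(e)\le a(e)\le\eta^{-1}\w_z(e)$, this gives \eqref{compare}. For $\la=0$ the difference in \eqref{neighbor} equals $q_e/\sum_{e'}\w_z(e')q_{e'}$.
\end{proof}

The next two lemmas are specific to $d=2$. Their proofs are deferred to Appendix \ref{app}. Let $\bar\La_R=[-R,R]^2\cap\Z^2$, and call its rows and columns \emph{lines}. For $\Psi:\bar\La_R\to\R^2$ and a line $\ell$, let
\[
 M_R(\Psi)=\max_{x\in\bar\La_R}|\Psi(x)-x|,\qquad D_\ell(\Psi)=\max_{x,y\in\ell}|\Psi(x)-\Psi(y)-(x-y)| .
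\]

\begin{lem}\label{grid}
Let $1\le h\le R$ be integers. There is a deterministic family of at most $10R/h$ lines with the following property. If $\Psi$ is harmonic on $\La_R$ and $\Psi(0)=0$, then $M_R(\Psi)\le2h+4\max_\ell D_\ell(\Psi)$, where the maximum is over this family.
\end{lem}

\begin{lem}\label{sublin}
If $d=2$ and $\Phi$ is a system of harmonic coordinates, then $E_PM_R(\Phi)=o(R)$.
\end{lem}

\section{A General Method for Bounding Fluctuations from Below}\label{method}

Our strategy is to show that a certain quenched mean fluctuates by an amount of order $R$, while Lemma \ref{sublin} makes it $o(R)$. The lower bound comes from adding up the effects of resampling single sites. These effects have random signs, and the next lemma allows us to correct the signs by any local rule. A function $s(\w,a)$ on $\Omega\times\mathcal S$ is called \emph{local} if it depends on $\w$ through finitely many sites.

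\begin{lem}\label{general}
Let $s:\Omega\times\mathcal S\to[-1,1]$ be measurable and local. There is a constant $C_s$ such that for every finite $\La$ and every bounded measurable $Y:\Omega\to\R$,
\[
 \Bigl|\sum_{z\in\La}E_P\int\bigl(Y(\w^{z,a})-Y(\w)\bigr)s(\theta_z\w,a)\,\mu(da)\Bigr|\le C_s\,|\La|^{1/2}\,(E_PY^2)^{1/2} .
\]
\end{lem}

\begin{proof}
Let $\xi(\w)=\int\bigl(s(\w^{0,a},\w_0)-s(\w,a)\bigr)\mu(da)$. The involution $(\w,a)\mapsto(\w^{z,a},\w_z)$ preserves $P\otimes\mu$. It follows that $E_P\xi=0$ and that the term indexed by $z$ equals $E_P[Y\,\xi\circ\theta_z]$. Since $\xi$ is bounded and local, $E_P(\sum_{z\in\La}\xi\circ\theta_z)^2\le C_s^2|\La|$. Now use the Cauchy--Schwarz inequality.
\end{proof}

We also need to know that resampling a site has some effect.

\begin{lem}\label{dipole}
Let $\Phi$ be a system of harmonic coordinates. If $\sum_ea(e)\Phi(e,\w)=0$ for $P\otimes\mu$-a.e.\ $(\w,a)$, then the environment is balanced.
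\end{lem}

\begin{proof}
Let $p=E_P\w_0$. Integrating over $a$ gives $\sum_ep(e)\Phi(e,\cdot)=0$ a.s. Fix $e'\in\U$, and let $g$ be a coordinate of $\Phi(e',\cdot)$. By the first identity in \eqref{harm},
\[
 \Phi(e',\theta_e\w)-\Phi(e',\w)=\Phi(e,\theta_{e'}\w)-\Phi(e,\w) .
\]
Hence $g=\sum_ep(e)\,g\circ\theta_e$. Apply Jensen's inequality to the strictly convex function $\sqrt{1+t^2}$. Both sides have the same finite expectation, so equality holds a.s., and $g\circ\theta_e=g$ for all $e$. By ergodicity $g$ is constant. Thus $\Phi(e',\cdot)=e'$, and the last identity in \eqref{harm} says that the environment is balanced.
\end{proof}

The main result of this section concerns walks which are at most diffusive along a subsequence, in the sense that
\be\label{slow}
 \text{for some }\delta,p>0,\qquad\P(\tau_R\ge\delta R^2)\ge p\quad\text{for infinitely many }R .
\ee

\begin{prop}\label{rigid}
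Let $d=2$. If an invariant density and harmonic coordinates exist and \eqref{slow} holds, then the environment is balanced.
\end{prop}

\begin{proof}
Suppose not. By Lemma \ref{dipole} there is a coordinate $\varphi=\Phi_i$ for which
\[
 \Delta(\w,a)=\sum_ea(e)\varphi(e,\w)
\]
does not vanish $P\otimes\mu$-a.e. Let $b(\w)=\int(|\Delta(\w,a)|\wedge1)\,\mu(da)$. Since $\pi>0$, we have $E_Qb>0$.

Let $R\ge2$ run through the values in \eqref{slow}. Take $\La=\La_R$ and $\la=R^{-2}$, and let $u$ solve \eqref{dirichlet} with $f(x)=x_i$. Write $M=M_R(\Phi)$ and $w=u-\varphi$. As $\varphi$ is harmonic, $w$ solves \eqref{dirichlet} with $f(x)=x_i-\varphi(x)$. Therefore $|w|\le M$ on $\bar\La_R$, and $|(1-\la)Lw|\le2\la M$ on $\La$. Since $u(0)=w(0)$ and $|u(0)|\le R$, Lemma \ref{sublin} gives
\be\label{small}
 E_P[u(0)^2]\le R\,E_PM=o(R^2) .
\ee
Applying \eqref{dynkin} to $w^2$ and using \eqref{basic}, we get $(1-\la)\sum_zG(0,z)\Gamma w(z)\le6M^2$. Similarly, \eqref{dynkin} for $\varphi^2$ with no killing gives $\sum_zG_\La(0,z)\Gamma\varphi(z)\le(R+M)^2$. Thus
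\be\label{energies}
 \sum_zG(0,z)\le R^2,\qquad\sum_zG(0,z)\Gamma w(z)\le12M^2,\qquad\sum_zG(0,z)\Gamma\varphi(z)\le(R+M)^2 .
\ee

Let $s$ be as in Lemma \ref{general}; it will be chosen below, independently of $R$. Let $I_R$ be the sum in that lemma for $Y=u(0)$. Because $|\La|\le4R^2$, \eqref{small} implies that
\be\label{upper}
 I_R=o(R^2) .
\ee
We will show that $I_R\ge cR^2$ for a suitable $s$.

Since $L\varphi=0$,
\[
 \sum_e\bigl(a(e)-\w_z(e)\bigr)\nabla_eu(z)=\Delta(\theta_z\w,a)+\sum_e\bigl(a(e)-\w_z(e)\bigr)\nabla_ew(z) .
\]
The last sum is at most $2(\Gamma w(z)/\eta)^{1/2}$ in absolute value. Also $\Delta s=|\Delta|-\Delta(\sgn\Delta-s)$, and $|\Delta(\theta_z\w,a)|\le(\Gamma\varphi(z)/\eta)^{1/2}$. Define
\[
 \gamma(\w)=\int|\sgn\Delta(\w,a)-s(\w,a)|^2\,\mu(da)\in[0,4] .
\]
Then \eqref{rankone} and \eqref{compare} yield
\be\label{three}
 \frac{I_R}{1-\la}\ge\eta A_1-\eta^{-3/2}A_2-2\eta^{-3/2}A_3 ,
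\ee
where
\begin{align*}
 A_1&=E_P\sum_zG(0,z)\,b(\theta_z\w),\\
 A_2&=E_P\sum_zG(0,z)\bigl(\Gamma\varphi(z)\,\gamma(\theta_z\w)\bigr)^{1/2},\\
 A_3&=E_P\sum_zG(0,z)\bigl(\Gamma w(z)\bigr)^{1/2} .
\end{align*}

For the first term, let $n=\lceil\delta R^2\rceil$. Then
\[
 A_1\ge(1-\la)^n\,\E\Bigl[\mathbf 1_{\{\tau_R\ge n\}}\sum_{k<n}b(\bar\w_k)\Bigr] .
\]
By \eqref{erg} and bounded convergence, $\liminf R^{-2}A_1\ge p\,\delta e^{-\delta}E_Qb$. This bound does not depend on $s$.

For the second term, let $\gamma_R=\la\,E^0_\w\sum_{k\ge0}(1-\la)^k\gamma(\bar\w_k)\in[0,4]$. By \eqref{erg}, $E_P\gamma_R\to E_Q\gamma$. The Cauchy--Schwarz inequality and \eqref{energies} give
\[
 A_2\le R\,E_P\bigl[(R+M)\gamma_R^{1/2}\bigr]\le R^2(E_P\gamma_R)^{1/2}+2R\,E_PM .
\]
Hence $\limsup R^{-2}A_2\le(E_Q\gamma)^{1/2}$. In the same way, $A_3\le\sqrt{12}\,R\,E_PM=o(R^2)$.

Local functions are dense in $L^2(Q\otimes\mu)$, so we can choose $s$ to make $E_Q\gamma$ as small as we wish. With such a choice \eqref{three} gives $\liminf R^{-2}I_R>0$, which contradicts \eqref{upper}.
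\end{proof}

\section{From an Invariant Density to Harmonic Coordinates}\label{construct}

In view of Proposition \ref{rigid}, what is missing from the proof of Theorem \ref{main} is the following construction.

\begin{prop}\label{exist}
Let $d=2$. If there is an invariant density with $E_P[1/\pi]<\infty$ and \eqref{slow} holds, then harmonic coordinates exist.
\end{prop}

\begin{proof}
Let $R\ge2$ run through the values in \eqref{slow}, let $\la=R^{-2}$, and set
\[
 w(x,\w)=1-E^x_\w\bigl[(1-\la)^{\tau_{2R}}\bigr] .
\]
Then $0\le w\le1$ and $w=0$ off $\La_{2R}$. On $\La_{2R}$ we have $(1-\la)Lw=\la(w-1)$, so that $-2\la\le Lw\le0$ there, while $Lw\ge0$ elsewhere. Apply \eqref{inv} to $w^2$ and to $w$. Each of the sums $\sum_x\pi(x)\Gamma w(x)$ and $\sum_x\pi(x)|Lw(x)|$ is then seen to be at most $4\la\sum_{x\in\La_{2R}}\pi(x)$. Therefore
\be\label{wbounds}
 E_P\sum_x\pi(x)\Gamma w(x)\le C,\qquad E_P\sum_x\pi(x)|Lw(x)|\le C .
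\ee
Moreover, by \eqref{slow}, $E_Pw(x)\ge p(1-e^{-\delta})$ for all $x\in\La_R$.

We now average over the position of the box. Define
\begin{gather*}
 m_R(\w)=R^{-2}\sum_xw(x,\theta_{-x}\w),\qquad V_R(\w)=-R^{-2}\sum_xx\,w(x,\theta_{-x}\w),\\
 \zeta_R(e,\w)=-R^{-2}\sum_xx\,\nabla_ew(x,\theta_{-x}\w) .
\end{gather*}
Each sum has at most $CR^2$ nonzero terms, all with $|x|\le CR$. Note that $0\le m_R\le16$ and $E_Pm_R\ge c$. A change of the summation variable shows that
\be\label{shift}
 \zeta_R(e,\cdot)=V_R\circ\theta_e-V_R+e\,m_R\circ\theta_e,\qquad m_R\circ\theta_e-m_R=R^{-2}\sum_x\nabla_ew(x,\theta_{-x}\,\cdot) .
\ee
In the environment $\theta_{-x}\w$, the transition vector at $x$ is $\w_0$ and the invariant density at $x$ is $\pi(\w)$. Thus \eqref{wbounds}, the Cauchy--Schwarz inequality and the shift invariance of $P$ give
\be\label{zbounds}
 E_Q|\zeta_R(e,\cdot)|^2\le C,\qquad E_Q|m_R\circ\theta_e-m_R|^2\le\frac C{R^2},\qquad E_Q\Bigl|\sum_e\w_0(e)\zeta_R(e,\w)\Bigr|\le\frac CR .
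\ee

Since $E_P[1/\pi]<\infty$, the space $L^2(Q)$ embeds continuously in $L^1(P)$. Pass to a subsequence along which $\zeta_R(e,\cdot)\to\zeta(e,\cdot)$ weakly in $L^2(Q)$ for each $e$, and $m_R\to m$ weakly in $L^2(P)$. Then both converge weakly in $L^1(P)$, and this type of convergence is preserved by shifts. By \eqref{zbounds}, $m$ is shift invariant, hence a constant, and $m\ge c$. Also $\sum_e\w_0(e)\zeta(e,\w)=0$ a.s.

The maps $\Phi_R(x,\cdot)=x+m^{-1}(V_R\circ\theta_x-V_R)$ satisfy the first two identities in \eqref{harm}. By \eqref{shift}, $\Phi_R(e,\cdot)\to m^{-1}\zeta(e,\cdot)$ weakly in $L^1(P)$. Summing along a path from $0$ to $x$, we see that $\Phi_R(x,\cdot)$ converges weakly for every $x$. The limit satisfies all three identities in \eqref{harm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If \eqref{super} fails, then there are $K\ge1$ and $p>0$ such that $\P(\max_{k\le n}|X_k|\le K\sqrt n)\ge p$ for infinitely many $n$. Taking $R=\lceil K\sqrt n\,\rceil+1$ shows that \eqref{slow} holds. Harmonic coordinates exist, either by hypothesis or by Proposition \ref{exist}. By Proposition \ref{rigid} the environment is balanced, contrary to the assumption.
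\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
(1) For a balanced environment use Theorem \ref{known} and $\Phi(x,\w)=x$. Conversely, suppose that $\pi$ exists and that $\Phi$ has finite energy. Let $\mathbb Q=\pi\P$ be the joint law of the environment and the walk when $\w$ has law $Q$. Under $\mathbb Q$, $\Phi(X_n)$ is a martingale with second moment $n\sigma^2$, where $\sigma^2=E_Q\Gamma\Phi(0)<\infty$. Since $|\Phi(X_{\tau_R})|\ge R-M_R(\Phi)$, Doob's inequality gives
\[
 \mathbb Q(\tau_R\le\delta R^2)\le Q\bigl(M_R(\Phi)>R/2\bigr)+4\delta\sigma^2 .
\]
By Lemma \ref{sublin} this is at most $1/2$ for small $\delta$ and all large $R$. As $\mathbb Q\ll\P$, \eqref{slow} follows, and Proposition \ref{rigid} applies.

(2) The function $\rho_n$ is the density of the law of $\bar\w_n$ with respect to $P$. If $(\rho_n)$ is uniformly integrable, then the averages $n^{-1}\sum_{k<n}\rho_k$ have a weak limit point $\pi$ in $L^1(P)$, and $\pi$ is an invariant density. By Mazur's lemma, $\pi$ is an a.s.\ limit of convex combinations of the $\rho_k$. Convexity and Fatou's lemma then give $E_P[1/\pi]\le\sup_nE_P[1/\rho_n]$. By Theorem \ref{main} the left side is infinite.
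\end{proof}

\section{Analysis of the Doob Transform}\label{doob}

In this section we prove Theorem \ref{ward}. We fix $\La$ and $f$, take $\la=0$, and write $G=G_\La$ and $\tau=\tau_\La$.

It is convenient to use logarithmic coordinates. For $x\in\La$ write
\[
 \w_x(e)=\frac{\exp\alpha_x(e)}{\sum_{e'}\exp\alpha_x(e')},\qquad\alpha_x\in H=\Bigl\{\alpha\in\R^\U:\sum_e\alpha(e)=0\Bigr\} .
\]
By Assumption \ref{smooth}, each $\alpha_x$ has a compactly supported $C^2$ density $F$ on $H$. Let $\mathbf F=\prod_{x\in\La}F(\alpha_x)$. Integrals without a displayed measure are with respect to Lebesgue measure on $H^\La$.

We extend functions on $H^\La$ to $(\R^\U)^\La$ so that they do not change when a constant is added to any one $\alpha_x$. With $\partial_{x,e}=\partial/\partial\alpha_x(e)$ we then have $\sum_e\partial_{x,e}=0$. Suppose that $g(y)$, $y\in\Z^d$, are smooth functions on $H^\La$. Define
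\[
 \partial_{[g]}=\sum_{x\in\La}\sum_eg(x+e)\,\partial_{x,e},\qquad\dv[g]=\sum_{x\in\La}\sum_e\partial_{x,e}\,g(x+e) .
\]
These are the derivative along, and the divergence of, the vector field $[g]$ on $H^\La$ whose component at $x$ is the orthogonal projection of $(g(x+e))_{e\in\U}$ onto $H$. Consequently
\be\label{parts}
 \int\partial_{[g]}Y=-\int Y\,\dv[g]\qquad\text{for all }Y\in C^1_c(H^\La) .
\ee
The values $u(y)$ are smooth functions on $H^\La$, and so are the values of $v(y)=E^y_\w[f(X_\tau)^2]$. Let
\[
 \mathcal L=\sum_{x\in\La}\sum_e\w_x(e)\,G(x+e,x)\,|\nabla_eu(x)|^2 .
\]

\begin{lem}\label{divfree}
We have $\dv[u]=\dv[v]=0$ and $\dv[u^2]=\mathcal L$. Also $\partial_{[u]}u(y)=v(y)-u(y)^2$ for all $y$.
\end{lem}

\begin{proof}
Differentiating \eqref{rankone} and using $Lu(z)=0$, we find that
\be\label{deriv}
 \partial_{z,e}\,u(y)=G(y,z)\,\w_z(e)\,\nabla_eu(z),\qquad z\in\La .
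\ee
For neighbors $x,y\in\La$ let $n(x,y)=\w_x(y-x)G(y,x)$, and let $n(x,y)=0$ for all other pairs. Decomposing a path from $x$ to $x$ according to its first step, and then according to its last step, gives
\[
 \sum_yn(x,y)=G(x,x)-1=\sum_yn(y,x),\qquad x\in\La .
\]
It follows that
\be\label{loop}
 \sum_{x,y}n(x,y)\bigl(g(y)-g(x)\bigr)=0\qquad\text{for every function }g .
\ee
Since $G(y,x)=0$ for $y\notin\La$, \eqref{deriv} shows that $\dv[u]=\sum_{x,y}n(x,y)(u(y)-u(x))$, and this vanishes by \eqref{loop}. The same argument, with $f^2$ in place of $f$, applies to $v$. Next,
\begin{align*}
 \dv[u^2]&=\sum_{x,y}n(x,y)\,2u(y)\bigl(u(y)-u(x)\bigr)\\
 &=\sum_{x,y}n(x,y)\Bigl(\bigl(u(y)-u(x)\bigr)^2+u(y)^2-u(x)^2\Bigr)=\mathcal L ,
\end{align*}
again by \eqref{loop}. Finally, \eqref{deriv} and $Lu=0$ give $\partial_{[u]}u(y)=\sum_zG(y,z)\Gamma u(z)$. This equals $v(y)-u(y)^2$ by \eqref{dynkin} applied to $u^2$.
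\end{proof}

\begin{rem}
The flow of the vector field $[u]$ is the Doob transform
\[
 \w^t_x(e)=\w_x(e)\frac{h_t(x+e)}{h_t(x)},\qquad h_t(x)=E^x_\w\bigl[\exp\{tf(X_\tau)\}\bigr] .
\]
Thus $\dv[u]=0$ says that Doob transforms preserve the measure $\prod_{x\in\La}\bigl(d\w_x/\prod_e\w_x(e)\bigr)$. The numbers $n(x,y)$ are the mean edge counts of the Markov loop measure \cite{lejan}.
\end{rem}

Let $V_x\in H$ be the component of $[u]$ at $x$. Let $Z_x=\nabla F(\alpha_x)\cdot V_x/F(\alpha_x)$ if $F(\alpha_x)>0$, let $Z_x=0$ otherwise, and set $Z=\sum_{x\in\La}Z_x$. Let $B$ be the supremum of the operator norm of $\nabla^2F$. Since $F\ge0$, Taylor's formula along the direction of $-\nabla F$ gives
\be\label{glaeser}
 |\nabla F|^2\le2BF .
\ee
In particular $\nabla F=0$ wherever $F=0$, so that $\partial_{[u]}\mathbf F=\mathbf FZ$ everywhere.

The vectors $V_x$ depend on the whole environment in $\La$, so the terms of $Z$ are correlated. The next lemma shows that the total effect of these correlations has a favorable sign.

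\begin{lem}\label{score}
There is a constant $C_1$, depending only on $\mu$, such that $E_P[Z^2]+E_P[\mathcal L]\le C_1\mathcal D$.
\end{lem}

\begin{proof}
Since $\dv[u]=0$, \eqref{parts} applied to $Y=\partial_{[u]}\mathbf F$ gives $\int\partial_{[u]}\partial_{[u]}\mathbf F=0$. Write $\mathbf F_x=\prod_{y\ne x}F(\alpha_y)$. By the product rule and the last claim of Lemma \ref{divfree},
\[
 \partial_{[u]}\partial_{[u]}\mathbf F=\mathbf F\sum_{x\ne y}Z_xZ_y+\sum_x\mathbf F_x\,\nabla^2F(\alpha_x)(V_x,V_x)+\partial_{[v-u^2]}\mathbf F .
\]
By \eqref{parts} and Lemma \ref{divfree}, the last term has integral $E_P[\mathcal L]$. We arrive at the identity
\[
 E_P[Z^2]+E_P[\mathcal L]=\sum_{x\in\La}\int\mathbf F_x\Bigl(F(\alpha_x)Z_x^2-\nabla^2F(\alpha_x)(V_x,V_x)\Bigr) .
\]
Let $\mathcal K$ be the support of $F$, and let $o_x=\max_{e,e'}|u(x+e)-u(x+e')|$. Then $|V_x|^2\le2d\,o_x^2$. By \eqref{glaeser}, the term indexed by $x$ is at most
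\be\label{term}
 6dB\int\mathbf F_x\,\mathbf 1_{\{\alpha_x\in\mathcal K\}}\,o_x^2 .
\ee

It remains to restore the factor $F(\alpha_x)$. Keep the other sites fixed, and replace $\alpha_x\in\mathcal K$ with $\alpha'_x\in\mathcal K$. Both transition vectors have entries at least $\eta$. The sum in \eqref{rankone} is at most $o_x$ in absolute value, and by \eqref{neighbor} the numbers $G'(x+e,x)$, $e\in\U$, differ by at most $\eta^{-1}$. Hence $o'_x\le(1+\eta^{-1})o_x$. Square this inequality, and integrate it against $F(\alpha_x)\,d\alpha_x$ and against $d\alpha'_x$ on $\mathcal K$. This shows that the integral in \eqref{term} is at most $\mathrm{vol}(\mathcal K)(1+\eta^{-1})^2E_P[o_x^2]$. Finally, $o_x^2\le4\eta^{-1}\Gamma u(x)$ by \eqref{basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ward}]
By \eqref{neighbor}, $\mathcal L\ge\sum_{x\in\La}(G(x,x)-\eta^{-1})\Gamma u(x)$. Thus \eqref{ward1} follows from Lemma \ref{score}, with $C_0=C_1+\eta^{-1}$.

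For \eqref{ward2}, apply \eqref{parts} with $g=u$ and $Y=\mathbf F\cdot(u(y)-E_Pu(y))$. Together with Lemma \ref{divfree} this gives
\[
 E_P\bigl[\Var^y_\w f(X_\tau)\bigr]=E_P\bigl[\partial_{[u]}u(y)\bigr]=-E_P\bigl[(u(y)-E_Pu(y))\,Z\bigr] .
\]
As in the Cram\'er--Rao bound, we conclude by the Cauchy--Schwarz inequality, using $E_P[Z^2]\le C_1\mathcal D$.
\end{proof}

\section{Growth of the Energy in Two Dimensions}\label{growth}

We begin with a bound which holds in every dimension. Along each line through $\La_R$ parallel to $e_1$, the first coordinate of $U_R$ goes from $-R$ to $R$. Every edge on the way has an endpoint in $\La_R$, so by \eqref{basic}
\be\label{variation}
 \sum_{x\in\La_R}\bigl(\Gamma U_R(x)\bigr)^{1/2}\ge\frac{\sqrt\eta}2\,|\La_R| .
\ee
In particular $\En_R\ge\eta/4$.

For the rest of this section $d=2$, and $\|\cdot\|$ is the norm of $L^2(P)$. Theorem \ref{planar} will follow from two opposite effects of a bound on the energy. The first is that the quenched centering must be macroscopic.

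\begin{lem}\label{lower}
For all $R\ge1$ we have $\|U_R(0)\|^2\ge cR^2/\En_R$.
\end{lem}

\begin{proof}
Since $\En_R\ge\eta/4$, we may assume that $\|U_R(0)\|^2\le R^2/2$. As $|X_{\tau_R}|\ge R$, there is then a coordinate $i$ with $E_P[\Var^0_\w(X_{\tau_R}\cdot e_i)]\ge R^2/4$. Apply \eqref{ward2} with $f(x)=x_i$, for which $\mathcal D\le4R^2\En_R$.
\end{proof}

The second effect is that there are harmonic functions with nearly stationary gradients. Let $R$ be large, and let $N=\lfloor\sqrt R\rfloor$.

\begin{lem}\label{approx}
There are a bounded random vector $V_R$ and a random function $\Phi_R:\Z^2\to\R^2$ with the following properties. The function $\Phi_R$ is harmonic on $\La_N$, and $\Phi_R(0)=0$. With $\zeta_e=V_R\circ\theta_e-V_R$, for all $e\in\U$ and $x\in\bar\La_N$,
\be\label{approxeq}
 \|\zeta_e\|^2\le C\En_R,\qquad\|\nabla_e\Phi_R(x)-e-\zeta_e\circ\theta_x\|^2\le C\En_RR^{-1/2} .
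\ee
\end{lem}

\begin{proof}
Recall that $U_R(x)=x$ off $\La_R$. Let $\La'=\La_{R-N}$, and define
\begin{align*}
 V_R(\w)&=|\La'|^{-1}\sum_{z\in\Z^2}\bigl(U_R(z,\theta_{-z}\w)-z\bigr),\\
 \Phi_R(x,\w)&=|\La'|^{-1}\sum_{z\in\La'}\bigl(U_R(z+x,\theta_{-z}\w)-U_R(z,\theta_{-z}\w)\bigr) .
\end{align*}
Each term of $\Phi_R$ is harmonic on $\La_N$ in the environment $\w$. Let $g_e(z,\w)=\nabla_eU_R(z,\theta_{-z}\w)-e$. This vanishes unless $z\in\bar\La_R$, and $\sum_z\|g_e(z)\|^2\le CR^2\En_R$. A change of the summation variable gives
\[
 \zeta_e=|\La'|^{-1}\sum_{z\in\Z^2}g_e(z),\qquad\nabla_e\Phi_R(x)-e=|\La'|^{-1}\sum_{z\in\La'+x}g_e(z)\circ\theta_x .
\]
The first sum has at most $CR^2$ nonzero terms, and at most $CNR$ of them have $z\notin\La'+x$. Both bounds now follow from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{planar}]
Suppose first that $\En_R$ is bounded along a subsequence. The maps $x\mapsto x+V_R\circ\theta_x-V_R$ satisfy the first two identities in \eqref{harm}. By \eqref{approxeq} they are bounded in $L^2(P)$ for each $x$, and $\|\sum_e\w_0(e)(e+\zeta_e)\|\to0$. A weak limit point $\Phi$ is therefore a system of harmonic coordinates. By optional stopping,
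\[
 U_R(0)=E^0_\w\bigl[X_{\tau_R}-\Phi(X_{\tau_R})\bigr] .
\]
Hence $|U_R(0)|\le M_R(\Phi)\wedge2R$, and $\|U_R(0)\|^2=o(R^2)$ by Lemma \ref{sublin}. This contradicts Lemma \ref{lower}, so $\En_R\to\infty$.

For the rate, let $\En^*=\max_{r\le R}\En_r$. We will find a smaller box in which $\Phi_R$, after conditioning, is close to the identity. Set
\[
 K=\lceil\log R\rceil,\qquad J=\Bigl\lfloor\frac{\log N}{\log3K}\Bigr\rfloor,\qquad\e=\frac{\En^*}J .
\]
Then $c\log R/\log\log R\le J\le K$, and we may assume that $\e<1$. Let $\F_k=\sigma(\w_x:x\in\La_k)$ and $\zeta^k_e=E_P[\zeta_e\mid\F_k]$. The increments of a martingale are orthogonal. Therefore, by \eqref{approxeq}, for one of the values $m=(3K)^j$ with $0\le j<J$ we have
\be\label{window}
 \sum_e\|\zeta^{3Km}_e-\zeta^m_e\|^2\le C\e .
\ee
Let $r=Km\le N/3$, and let $\Psi=E_P[\Phi_R\mid\F_r]$. The operator $L$ on $\La_r$ is $\F_r$-measurable, so $\Psi$ is harmonic on $\La_r$, and $\Psi(0)=0$.

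For $x\in\bar\La_r$ we have $\La_r\subset x+\La_{3r}$, and hence $E_P[\zeta_e\circ\theta_x\mid\F_r]=E_P[\zeta^{3r}_e\circ\theta_x\mid\F_r]$. By \eqref{approxeq} and \eqref{window}, we may thus write
\[
 \nabla_e\Psi(x)-e=E_P\bigl[\zeta^m_e\circ\theta_x+\beta_e(x)\,\big|\,\F_r\bigr],\qquad\text{with }\|\beta_e(x)\|^2\le C\e .
\]
Consider the partial sums of these increments along a line $\ell$ of $\bar\La_r$. The variables $\zeta^m_e\circ\theta_x$ have mean zero, and they are independent when $x$ runs through a progression of step $2m$. The $2r$ edges of $\ell$ split into $2m$ such progressions, each of length $K$. By Doob's inequality, the largest partial sum of these variables has norm at most
\[
 2m\cdot2\sqrt K\,\|\zeta_e\|\le Cr(\En^*/K)^{1/2}\le Cr\sqrt\e .
\]
The sum of $|\beta_e(x)|$ along $\ell$ also has norm at most $Cr\sqrt\e$. By the conditional Jensen inequality, $\|D_\ell(\Psi)\|^2\le Cr^2\e$.

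Now apply Lemma \ref{grid} in the box $\La_r$ with $h=\lceil r\e^{1/3}\rceil$. Since $r\ge J$ and $\e\ge\eta/(4J)$, we have $h\le Cr\e^{1/3}$. Therefore
\[
 \|M_r(\Psi)\|^2\le Ch^2+C\frac rh\,r^2\e\le Cr^2\e^{2/3} .
\]
As before, $|U_r(0)|\le M_r(\Psi)$ by optional stopping. Lemma \ref{lower} then gives $c/\En^*\le(\En^*/J)^{2/3}$, that is, $\En^*\ge cJ^{2/5}$.
\end{proof}

\section{Converting from Energy to Transience}\label{transience}

\begin{proof}[Proof of Theorem \ref{trans}]
Write $G_R=G_{\La_R}$. Adding \eqref{ward1} over the coordinates of $U_R$, we get
\be\label{wardU}
 \frac1{|\La_R|}\sum_{x\in\La_R}E_P\bigl[G_R(x,x)\,\Gamma U_R(x)\bigr]\le C_0\En_R .
\ee
Let $G_\infty(0,0)\in[1,\infty]$ be the increasing limit of $G_k(0,0)$, and set
\[
 q=E_P\bigl[1/G_\infty(0,0)\bigr]=\P(X_n\ne0\text{ for all }n\ge1) .
\]
For fixed $k$, all but a vanishing fraction of the sites $x\in\La_R$ satisfy $x+\La_k\subset\La_R$. For such $x$ we have $G_R(x,x)\ge G_k(0,0)\circ\theta_x$. Letting $R\to\infty$ and then $k\to\infty$, we obtain
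\be\label{escape}
 \limsup_{R\to\infty}q_R\le q,\qquad\text{where }q_R=\frac1{|\La_R|}\sum_{x\in\La_R}E_P\bigl[1/G_R(x,x)\bigr] .
\ee

(1) By \eqref{variation}, the Cauchy--Schwarz inequality and \eqref{wardU},
\be\label{qE}
 \frac\eta4\le\Bigl(\frac1{|\La_R|}\sum_{x\in\La_R}E_P\bigl[(\Gamma U_R(x))^{1/2}\bigr]\Bigr)^2\le C_0\,\En_R\,q_R .
\ee
Together with \eqref{escape} this gives the lower bound on $q$. The chain is irreducible, so the set of transient environments is shift invariant. It has probability one as soon as $q>0$.

(2) If the walk is recurrent, then $q_R\to0$ by \eqref{escape}, and $\En_R\to\infty$ by \eqref{qE}. For any $A>0$, Markov's inequality gives
\[
 P\bigl(\Gamma U_R(x)\ge\e\En_R\bigr)\le A\,E_P\bigl[1/G_R(x,x)\bigr]+\frac{E_P[G_R(x,x)\,\Gamma U_R(x)]}{A\e\En_R} .
\]
By \eqref{wardU}, the average of the right side over $x\in\La_R$ is at most $Aq_R+C_0/(A\e)$. Let $R\to\infty$ and then $A\to\infty$.
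\end{proof}

\appendix

\section{Proofs of Lemmas \ref{grid} and \ref{sublin}}\label{app}

\begin{proof}[Proof of Lemma \ref{grid}]
Let $\mathcal J$ consist of $\pm R$ and the multiples of $h$ in $[-R,R]$, so that $|\mathcal J|\le5R/h$. Take the rows and columns indexed by $\mathcal J$, and let $D$ be the largest value of $D_\ell(\Psi)$ among them. The family contains both axes. Every point of its union can therefore be reached from the origin along at most two of its lines, and $|\Psi(x)-x|\le2D$ on this union.

The lines cut $\bar\La_R$ into rectangles with sides of length at most $h$. In each rectangle the maximum principle places $\Psi_i(x)$ between the smallest and the largest boundary value of $\Psi_i$. Hence $|\Psi_i(x)-x_i|\le h+2D$ for $i=1,2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sublin}]
By \eqref{harm}, $\Phi$ is harmonic on $\Z^2$ and $\Phi(0)=0$. For $i=1,2$, the sequence $S_k=\Phi(ke_i)-ke_i$ has stationary, ergodic, integrable increments with mean zero. By the ergodic theorem, $n^{-1}\max_{k\le n}|S_k|\to0$ a.s. These variables are dominated by the averages of the absolute increments, which are uniformly integrable, so the convergence also holds in $L^1$. By stationarity, $E_PD_\ell(\Phi)=o(R)$ uniformly over the lines $\ell$ of $\bar\La_R$.

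Fix an integer $n\ge1$, and apply Lemma \ref{grid} with $h=\lceil R/n\rceil$. The family has at most $10n$ lines, so $\limsup_{R\to\infty}R^{-1}E_PM_R(\Phi)\le2/n$. Since $n$ is arbitrary, the lemma follows.
\end{proof}

\end{document}
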